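\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Random Number Generation from an Unknown Coin: The Price of Universality Is Doubly Logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact generation of a target process from a coin process of unknown law is studied. The coin is i.i.d.\ or Markov, with $K$ free parameters and entropy rate $h$. For a broad class of targets, including unbiased bits, the minimum average number of tosses needed to generate $Y^n$ is shown to be $(H(Y^n)+\frac K2\log\log n+O(1))/h$. One algorithm attains this value uniformly over any given compact set of coins with positive transition probabilities, and no universal algorithm does better at even a single coin. In particular, von Neumann's problem of producing $n$ unbiased bits is solved up to an additive constant. The best earlier bound had $\frac K2\log n$ in place of $\frac K2\log\log n$. Finally, it is shown that a nearly optimal average forces a polynomially large overflow probability of the stopping time.
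\end{abstract}

\section{Introduction}

We consider how many tosses of a \emph{coin process} are needed to generate a \emph{target process} exactly when the law of the coin is not known. The question goes back to von Neumann \cite{Neumann}, who obtained an unbiased bit from an i.i.d.\ coin of unknown bias. Hoeffding and Simons \cite{HS} and Stout and Warren \cite{SW} sought to minimize the average number of tosses, and the latter proved that no algorithm is best for all biases. Elias \cite{Elias} and Peres \cite{Peres} showed that bits can be produced at the entropy rate. Markov coins were treated in \cite{Samuelson,Elias,Blum,ZB}, and general target distributions in \cite{PL}; see \cite{ZBstream,Gravel} for further constructions and analyses.

When the coin is known, the problem is well understood. The algorithm of Knuth and Yao \cite{KY} for an unbiased coin, and the interval algorithm of Han and Hoshi \cite{HH} for an i.i.d.\ coin of entropy $h$, generate $Y^n$ with $H(Y^n)/h+O(1)$ tosses on average. Watanabe and Han \cite{WH} analyzed the interval algorithm for general processes. They proved its first-order optimality for a wide class of coins, including irreducible Markov chains, in terms of both the average and the overflow probability of the stopping time. They also raised the question of the performance beyond the first order. All of these algorithms need the exact probabilities of the coin, which are rarely available for a physical source.

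For an unknown coin, the sharpest result is due to Seroussi and Weinberger \cite{SeWe}. For finite memory coins with $K$ parameters, they generate $n$ unbiased bits with
\begin{align}\label{eq:old}
\frac1h\Big(n+\frac K2\log n+O(1)\Big)
\end{align}
tosses on average. They also prove that this is optimal among algorithms whose output remains uniform when the algorithm is truncated at any time. The term $\frac K2\log n$ is the entropy of the type of the coin sequence, and it is familiar as the cost of universality in source coding \cite{Rissanen}. However, the truncation requirement is not part of the original problem. Without it, to our knowledge, no better upper bound and no unbounded lower bound on this term were known.

In this paper, we determine the optimum without that requirement. It is
\begin{align}\label{eq:new}
\frac1h\Big(H(Y^n)+\frac K2\log\log n+O(1)\Big)
\end{align}
for Markov coins of any fixed order with positive transition probabilities, and for every target whose information spectrum satisfies a mild lower tail condition (Theorem~\ref{thm:main}). Thus the price of not knowing the coin is exponentially smaller than \eqref{eq:old} suggests, but it is still unbounded. The result is new already for a binary i.i.d.\ coin. Unlike the converse of \cite{Rissanen}, ours has no exceptional set of parameters. It holds at every coin, even if the coin is known in advance to within $\sqrt{(\ln n)/n}$.

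The achievability proof uses almost all of the type as part of the output. This creates a small bias, which is then cancelled exactly. The converse proof continues the exactness condition to complex transition probabilities. We borrow classes of equiprobable sequences from \cite{Elias}, the trees of \cite{KY}, the use of Bernstein polynomials for exact simulation from the Bernoulli factory \cite{KO,NP}, and the Fourier bound on concentration functions from \cite{Esseen}.

Section~\ref{sec:problem} formulates the problem and gives the converse bound. Section~\ref{sec:algorithm} constructs and analyzes the algorithm. Section~\ref{sec:asymptotic} combines the two bounds. Section~\ref{sec:connection} relates them to fixed-length generation and to the overflow probability, and Section~\ref{sec:discussion} lists open questions.

\subsection*{Notation}

We write $\log$ for the binary and $\ln$ for the natural logarithm, $\ii$ for $\sqrt{-1}$, and $\|\cdot\|$ for the maximum norm of a vector or of the entries of a matrix. The length of a word $w$ is $|w|$, and $1^k$ is the word of $k$ ones. The letters $C,c$ denote positive constants that may change from line to line. These constants, those in $O(\cdot)$, and the threshold in ``$n$ large'' depend only on the quantities $M,N,k,\delta,a,b$ introduced below.

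\section{Problem Formulation and Basic Results}\label{sec:problem}

Let $\mathcal X=\{1,\dots,M\}$ with $M\ge2$, let $k\ge0$, and let $\mathcal S=\mathcal X^k$. The coin $X_1,X_2,\dots$ is a Markov chain of order $k$. Its state $S_m\in\mathcal S$ consists of the last $k$ symbols, and $X_{m+1}$ is drawn from $W(\cdot|S_m)$. The case $k=0$ is the i.i.d.\ coin. The transition matrix $W$ has
\[
K:=M^k(M-1)
\]
free parameters. For $\delta\ge0$, let $\Theta_\delta$ be the set of transition matrices with all entries at least $\delta$, and let $\Theta=\bigcup_{\delta>0}\Theta_\delta$. From now on $\delta>0$ is fixed. For $W\in\Theta$, let $h(W)$ be the entropy rate, and let $q_W(s,x)$ be the stationary probability of $(S_0,X_1)=(s,x)$. On $\Theta_\delta$ we have $q_W\ge\delta^{k+1}$, and $h$ is Lipschitz and bounded away from zero.

For a word $w$ read from a given initial state, the \emph{count} $t_w(s,x)$ is the number of times that $x$ is emitted from state $s$. The probability and the self-information of $w$ are
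\begin{align}\label{eq:prob}
P_W(w)=\prod_{s,x}W(x|s)^{t_w(s,x)},\qquad \iota_W(w)=-\log P_W(w).
\end{align}
The same product defines $P_z(w)$ for every complex matrix $z$ whose rows sum to one.

The target $Y^n$ takes values in $\mathcal Y^n$, where $|\mathcal Y|=N$, and has a known distribution $Q$. We write $\iota(y)=-\log Q(y)$ for $y\in\mathcal Y^n$, and $B=1+\log N$. As in \cite{WH}, an algorithm $\phi$ is a prefix-free set of words, called \emph{leaves}, each labeled by an element of $\mathcal Y^n$. It tosses the coin until a leaf is reached, at time $T$, and outputs the label. It has no other source of randomness. The algorithm is \emph{valid} for $W$ if it outputs each $y$ with probability exactly $Q(y)$. It is \emph{universal} if it is valid for every $W\in\Theta$ and every initial state. Its \emph{redundancy} is
\[
\rho(\phi,W):=h(W)\,\E_W[T]-H(Y^n).
\]
All bounds below hold for every initial state.

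\begin{example}[Direct sampling]\label{ex:direct}
The words
\[
w_{\mathtt 0}=1^k\,1\,2\,1^k,\qquad w_{\mathtt 1}=1^k\,2\,1^k\,1
\]
have the same counts from any initial state, and both end in the state $1^k$. Read the coin in blocks of length $2k+2$ until one of them appears. This gives an unbiased bit, independent of the past, and leaves the coin in state $1^k$. For $W\in\Theta_\delta$ it takes at most $C$ tosses on average, given the past. For $k=0$ this is von Neumann's algorithm.

Knuth and Yao \cite{KY} showed that a distribution $Q$ on a countable set is generated by a binary tree that has one leaf labeled $y$ at depth $\ell$ if the $\ell$th binary digit of $Q(y)$ is one, and none otherwise. The average depth is at most $H(Q)+2$. Feeding this tree with the above bits gives a universal algorithm with $\E_W[T]\le C(H(Q)+2)$ on $\Theta_\delta$. We call it \emph{direct sampling}.
\end{example}

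We shall use the following standard facts.

\begin{lemma}\label{lem:basic}
Let $W\in\Theta_\delta$, and let $\sigma$ be a stopping time with finite mean. Then
\begin{align}
\big|\E_W[\iota_W(X^\sigma)]-h(W)\E_W[\sigma]\big|&\le C,\label{eq:wald}\\
\E_W\|t_{X^\sigma}-\sigma q_W\|^2&\le C(1+\E_W[\sigma]),\label{eq:var}\\
\Pr\nolimits_W\Big(\max_{i\le m}\|t_{X^i}-iq_W\|>u\Big)&\le Ce^{-cu^2/m}\qquad(m\ge1,\ u\ge0).\label{eq:azuma}
\end{align}
\end{lemma}
\begin{proof}
For a function $f$ on $\mathcal S\times\mathcal X$ with mean $\bar f$ under $q_W$, put $g(s)=\sum_{i\ge1}(\E[f(S_{i-1},X_i)|S_0=s]-\bar f)$. All $k$-step transition probabilities are at least $\delta^k$, so the series converges geometrically and $\|g\|\le C\|f\|$. The process
\[
\sum_{i\le m}f(S_{i-1},X_i)-m\bar f+g(S_m)-g(S_0)
\]
is a martingale with increments bounded by $C\|f\|$. Apply optional stopping and the maximal form of Azuma's inequality, with $f=-\log W$ or with $f$ the indicator of a pair $(s,x)$.
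\end{proof}

Suppose that $\phi$ is valid for $W$, let $Y^n$ denote its output, and put
\[
Z:=\iota_W(X^T)-\iota(Y^n).
\]
A leaf cannot be more probable than its label, so $Z\ge0$. By \eqref{eq:wald}, $\rho(\phi,W)=\E_W[Z]+O(1)$ whenever $\E_W[T]<\infty$. Our converse bound says that, if the algorithm is also valid near $W$, a light tail of $Z$ forces a large mean.

\begin{theorem}\label{thm:converse}
Let $a>0$ and $W\in\Theta_\delta$, let $n$ be large, and let $1\le\lambda\le n^{1/(12K)}$. Suppose that $\phi$ is valid for every $W'\in\Theta$ with $\|W'-W\|\le\sqrt{\lambda/n}$, and that $\Pr_W(Z>n^{2/3})\le e^{-\lambda}$. Then
\[
\rho(\phi,W)\ge \Pr(\iota(Y^n)\ge an)\,\frac K2\log\lambda-C.
\]
\end{theorem}
\begin{proof}
We may assume $\E_W[T]<\infty$. Every toss adds at least $-\log(1-\delta)$ to $\iota_W$. Hence there is an integer $d\le Cn$ such that all words longer than $d$ have $\iota_W>Bn+n^{2/3}$. Call a leaf $w$ with label $y$ \emph{typical} if
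\[
\iota(y)\le Bn,\qquad \iota_W(w)-\iota(y)\le n^{2/3},\qquad \|t_w-|w|q_W\|\le n^{2/3}.
\]
The first two conditions imply $|w|\le d$. Since $\Pr(\iota(Y^n)>Bn)\le2^{-n}$, the hypothesis and \eqref{eq:azuma} give
\begin{align}\label{eq:atypical}
\Pr\nolimits_W(T>d)\le\Pr\nolimits_W(X^T\text{ is not typical})\le2e^{-\lambda}.
\end{align}
A typical leaf satisfies $\iota_W(w)=|w|h(W)+O(n^{2/3})$, and therefore
\begin{align}\label{eq:typcounts}
t_w=m_yq_W+O(n^{2/3}),\qquad m_y:=\iota(y)/h(W).
\end{align}

\emph{Step 1: validity holds approximately for complex coins.}
Put $R=\kappa\sqrt{\lambda/n}$, where $\kappa\le1/M$ is a small constant. The constants $C$ in the exponents of this step do not depend on $\kappa$. Identify $v\in[-R,R]^K$ with the real matrix that has zero row sums and has $v$ as its entries $v(x|s)$, $x\ne1$. Define
\[
F_y(z)=\sum_{\substack{\text{leaves $w$ labeled $y$}\\|w|\le d}}P_z(w)-Q(y),\qquad \Phi(z)=\sum_y|F_y(z)|.
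\]
For $\zeta\in[-1,1]$, the algorithm is valid for $W'=W+\zeta v$, so $\Phi(W')=\Pr_{W'}(T>d)$. This event is determined by $X^d$, and
\[
\E_W\big[(P_{W'}(X^d)/P_W(X^d))^2\big]\le(1+CR^2)^d\le e^{C\kappa^2\lambda}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:atypical} thus give
\begin{align}\label{eq:real}
\Phi(W+\zeta v)\le2e^{-\lambda/2+C\kappa^2\lambda}\qquad(\zeta\in[-1,1]).
\end{align}
For complex $\zeta$ with $|\zeta|\le3$, the real part of $z=W+\zeta v$ lies in $\Theta_{\delta/2}$. Applying $|1+\ii u|\le e^{u^2/2}$ to each factor in \eqref{eq:prob}, we obtain
\begin{align}\label{eq:growth}
|P_z(w)|\le e^{C\kappa^2\lambda}P_{\operatorname{Re}z}(w)\qquad(|w|\le d).
\end{align}
Hence $\Phi(W+\zeta v)\le2e^{C\kappa^2\lambda}$ for $|\zeta|\le3$.

Every polynomial $f$ satisfies
\[
|f(\ii)|^2\le\max_{\zeta\in[-1,1]}|f(\zeta)|\cdot\max_{|\zeta|\le3}|f(\zeta)|.
\]
This is Hadamard's three-circle theorem for $f((\omega+\omega^{-1})/2)$ on the circles of radii $1$, $1+\sqrt2$ and $(1+\sqrt2)^2$. Apply it to $f(\zeta)=\sum_y\theta_yF_y(W+\zeta v)$, with $|\theta_y|=1$ chosen so that $f(\ii)=\Phi(W+\ii v)$. If $\kappa$ is small enough, we get
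\begin{align}\label{eq:complex}
\Phi(W+\ii v)\le2e^{-\lambda/5}\qquad(v\in[-R,R]^K).
\end{align}
By \eqref{eq:atypical} and \eqref{eq:growth}, we can also arrange that the sum of $|P_{W+\ii v}(w)|$ over the atypical leaves of length at most $d$ is at most $2e^{-\lambda/2}$. We now fix $\kappa$.

\emph{Step 2: given the output, the score has a small Fourier transform.}
Define the score $\xi(w)\in\mathbb R^K$ and a quadratic form $G$ by
\[
\langle v,\xi(w)\rangle=\sum_{s,x}t_w(s,x)\frac{v(x|s)}{W(x|s)},\qquad
G(v)=\frac12\sum_{s,x}q_W(s,x)\frac{v(x|s)^2}{W(x|s)^2}\ge c\|v\|^2.
\]
We have $\ln(1+\ii u)=\ii u+u^2/2+O(|u|^3)$ and $n^{2/3}R^2+nR^3=O(n^{-1/4})$. By \eqref{eq:typcounts}, a typical leaf labeled $y$ therefore satisfies
\[
P_{W+\ii v}(w)=P_W(w)\,e^{\ii\langle v,\xi(w)\rangle+m_yG(v)}\,\big(1+O(n^{-1/4})\big).
\]
Let $\chi_y(v)$ be the sum of $P_W(w)e^{\ii\langle v,\xi(w)\rangle}$ over the typical leaves labeled $y$. Substitute the last display in the definition of $F_y(W+\ii v)$ and divide by $e^{m_yG(v)}\ge1$. For $y$ in $\mathcal T=\{y:an\le\iota(y)\le Bn\}$ we have $m_y\ge cn$. Summing over these $y$ and using the two conclusions of Step 1, we find
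\begin{align}\label{eq:chi}
\sum_{y\in\mathcal T}|\chi_y(v)|\le e^{-cn\|v\|^2}+Ce^{-\lambda/5}+Cn^{-1/4}.
\end{align}

\emph{Step 3: typical leaves are light.}
Let $\mu_y$ be the largest probability under $W$ of a typical leaf labeled $y$, with $\mu_y=0$ if there is none. The triangular density $R^{-K}\prod_{i=1}^K(1-|v_i|/R)$ on $[-R,R]^K$ has a nonnegative Fourier transform, equal to one at the origin. Integrate $\chi_y(v)e^{-\ii\langle v,\xi(w^*)\rangle}$ against it, where $w^*$ attains $\mu_y$. Each typical leaf contributes a nonnegative amount, and $w^*$ contributes $\mu_y$. Thus $\mu_y\le R^{-K}\int_{[-R,R]^K}|\chi_y(v)|\,dv$, and \eqref{eq:chi} yields
\[
\sum_{y\in\mathcal T}\mu_y\le C\big((nR^2)^{-K/2}+e^{-\lambda/5}+n^{-1/4}\big)\le C\lambda^{-K/2}.
\]
Let $Q'(y)\le Q(y)$ be the total probability of the typical leaves labeled $y$. Since $Z\ge0$, the log-sum inequality gives
\[
\E_W[Z]\ge\sum_{y\in\mathcal T}Q'(y)\log\frac{Q'(y)}{\mu_y}\ge Q'(\mathcal T)\log\frac{Q'(\mathcal T)}{C\lambda^{-K/2}}.
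\]
Finally, $Q'(\mathcal T)\ge\Pr(\iota(Y^n)\ge an)-2e^{-\lambda}$ by \eqref{eq:atypical}, and $e^{-\lambda}\log\lambda$ is bounded. The claim follows.
\end{proof}

The tail hypothesis is automatically satisfied with $\lambda$ of order $\ln n$.

\begin{corollary}\label{cor:converse}
Let $a>0$ and $W\in\Theta_\delta$, and let $n$ be large. If $\phi$ is valid for every $W'\in\Theta$ with $\|W'-W\|\le\sqrt{(\ln n)/n}$, then
\[
\rho(\phi,W)\ge\Pr(\iota(Y^n)\ge an)\,\frac K2\log\log n-C.
\]
\end{corollary}
\begin{proof}
If $\E_W[Z]>n^{1/6}$, there is nothing to prove. Otherwise, Markov's inequality gives $\Pr_W(Z>n^{2/3})\le n^{-1/2}$, and Theorem~\ref{thm:converse} applies with $\lambda=\frac12\ln n$.
\end{proof}

\section{Performance of a Universal Algorithm}\label{sec:algorithm}

In this section, we assume that there are constants $a,b>0$ such that
\begin{align}\label{eq:tail}
\Pr(\iota(Y^n)<an)\le b/n.
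\end{align}

The idea is as follows. An algorithm that uses only the position of the coin sequence within its type class loses the entropy of the counts, which is about $\frac K2\log n$. The counts fluctuate on the scale $\sqrt n$. Their residues modulo a number $L$ of order $\sqrt{n/\ln n}$ are therefore uniform up to a polynomially small error, for every coin in a compact set. Making these residues part of the output recovers $K\log L$ bits and leaves a loss of $\frac K2\log\log n$. Two difficulties remain. The small error must be removed exactly. Also, a long block yields a random amount of randomness, and the shortfall must be made up without a second loss of the same size.

\subsection{Removing a Small Error}

A \emph{scheme} of depth $d$ consists of a stopping time $\sigma\le d$ for the coin started in state $1^k$, and a conditional distribution of $\tilde Y\in\mathcal Y^n$ given $X^\sigma$. Neither may depend on $W$. Thus a scheme is allowed to randomize at the end.

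\begin{lemma}\label{lem:exact}
Let $0<\eta<1/2$. Suppose that a scheme of depth $d\ge1$ satisfies
\begin{align}\label{eq:relative}
\big|\Pr\nolimits_W(\tilde Y=y)-Q(y)\big|\le\eta\,Q(y)\qquad\text{for all }y\text{ and all }W\in\Theta_0.
\end{align}
Then there is a universal algorithm such that, for every $W\in\Theta_\delta$,
\[
\E_W[T]\le\E_W[\sigma]+C\big(1+H_W(\tilde Y|X^\sigma)+\eta(d^4+n)\big).
\]
\end{lemma}
\begin{proof}
Parametrize $\Theta_0$ by $p=(p_{s,x})_{s\in\mathcal S,\,x<M}\in[0,1]^K$ through
\[
W(x|s)=p_{s,x}\prod_{x'<x}(1-p_{s,x'}),\qquad p_{s,M}:=1.
\]
For $W\in\Theta$, we can draw a Bernoulli$(p_{s,x})$ sample independent of the past: wait until the coin emits a symbol at least $x$ from state $s$, and record whether that symbol is $x$. On $\Theta_\delta$ this takes at most $C$ tosses on average.

Let $\Pi$ be the space of real polynomials in $p$ of degree at most $d$ in each variable, with the supremum norm on $[0,1]^K$. For $Q(y)>0$, the function $f_y(p)=\Pr_W(\tilde Y=y)/Q(y)-1$ belongs to $\Pi$ and has norm at most $\eta$. Moreover, $\sum_yQ(y)f_y=0$.

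Put $\nu=Kd^4$. Let $\hat p$ be the vector of empirical means of $\nu$ independent samples for each coordinate, and define $(\mathsf Bg)(p)=\E[g(\hat p)]$. This operator is the product of $K$ one-variable Bernstein operators, each of which maps $\Pi$ to itself. Each of them changes $g$ by at most $1/(8\nu)$ times the norm of the second derivative of $g$ in that variable. By Markov's inequality for polynomials on $[0,1]$ \cite{DL}, this derivative has norm at most $4d^4$ times that of $g$. So each factor is within $1/(2K)$ of the identity in operator norm. It follows that $\mathsf B$ is invertible on $\Pi$, and that its inverse has norm at most $(1-\frac1{2K})^{-K}\le2$. Put $g_y=\mathsf B^{-1}f_y$ and $\varepsilon=2\eta$. Then
\[
|g_y|\le\varepsilon,\qquad \sum_yQ(y)g_y=0,\qquad \E[g_y(\hat p)]=f_y(p).
\]

The algorithm first draws a Bernoulli$(\varepsilon)$ variable by direct sampling. This uses at least one unbiased bit, so the coin is then in state $1^k$. If the variable is $0$, the algorithm runs the scheme and draws $\tilde Y$ given $X^\sigma$ by direct sampling. If it is $1$, the algorithm obtains $\hat p$ and then draws $y$ by direct sampling from the probability distribution
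\[
Q(y)\Big(1-\frac{1-\varepsilon}{\varepsilon}\,g_y(\hat p)\Big).
\]
For every $W\in\Theta$, the output is $y$ with probability
\[
(1-\varepsilon)Q(y)(1+f_y(p))+\varepsilon Q(y)-(1-\varepsilon)Q(y)f_y(p)=Q(y).
\]
On $\Theta_\delta$, the first branch takes at most $\E_W[\sigma]+C(H_W(\tilde Y|X^\sigma)+2)$ tosses on average, and the second at most $C(K\nu+n)$.
\end{proof}

It thus suffices to construct an efficient scheme of depth $O(n)$ with $\eta=n^{-4}$.

\subsection{Description of the Scheme}

We first reduce the target to unbiased bits. Consider the Knuth--Yao tree of $Q$. Split its leaves at depth $\ell$ into groups whose sizes $2^j$ are distinct powers of two, and index each group by $(\ell,j)$. Let $I=(\Lambda,J)$ be the index of a random leaf. Then $\Pr(I=(\ell,j))=2^{j-\ell}$, and the leaf is uniform within its group. The entropy of the leaf equals its average depth, so
\begin{align}\label{eq:KY}
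H(I)+\E[J]=\E[\Lambda]\le H(Y^n)+2.
\end{align}
Call an index \emph{ordinary} if $an\le\ell\le Bn$ and $2^{j-\ell}\ge n^{-4}$. A leaf labeled $y$ has depth at least $\iota(y)$, and each depth has at most $N^n$ leaves. Hence \eqref{eq:tail} gives
\begin{align}\label{eq:ordinary}
\Pr(I\text{ is not ordinary})\le b/n+2^{1-n}+2(Bn+1)n^{-4}\le C/n.
\end{align}
Let $n_1=\lceil4\log n\rceil$. Fix a partition of $\{0,1\}^{n_1}$ with one cell of relative size $2^{j-\ell}$ for each ordinary index, and one leftover cell.

Next, put $\beta=\delta^{k+1}/2$. Call a word of length $m$ \emph{balanced} if all its counts are at least $\beta m$. Its empirical transition matrix $\hat W(x|s)=t_w(s,x)/t_w(s)$, where $t_w(s)=\sum_xt_w(s,x)$, then lies in $\Theta_\beta$. Let $\tau(w)\in\mathbb Z^K$ be the vector of the counts $t_w(s,x)$ with $x\ne1$. The parameters of the scheme are
\[
A=K+9,\qquad r=24A,\qquad m_0=\lceil n^{0.9}\rceil,\qquad \Delta=\lceil n^{0.58}\rceil,
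\]
and the largest power of two $L$ not exceeding $\kappa'\sqrt{n/\ln n}$. The small constant $\kappa'\le1$ is chosen in the proof of Lemma~\ref{lem:accuracy}. For an ordinary index, put $\Gamma_j=2^jL^{-K}$, which is an integer for large $n$. Identify the leaves of its group with $\mathbb Z_L^K\times\{1,\dots,\Gamma_j\}$.

The scheme proceeds as follows.
\begin{enumerate}
\item \emph{Pilot.} Toss the coin $m_0$ times, and cut the result into blocks of length $2k+2$, ignoring any remainder. Accept the pilot if it is balanced and at least $n_1$ of its blocks equal $w_{\mathtt0}$ or $w_{\mathtt1}$. If it is not accepted, stop and draw $\tilde Y$ from $Q$.

\item \emph{Index.} The first $n_1$ such blocks give a point of $\{0,1\}^{n_1}$. If it lies in the leftover cell, stop and draw $\tilde Y$ from the law of the label given that $I$ is not ordinary. Otherwise it selects an ordinary index $(\ell,j)$.

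\item \emph{Main block.} With $\hat W_0$ the empirical matrix of the pilot, toss until the total length is
\[
m=\Delta\Big(\Big\lfloor\frac{j}{\Delta\,h(\hat W_0)}\Big\rfloor-1\Big),
\]
and put $U=\tau(X^m)\bmod L$. The \emph{class} $\mathcal C$ is the set of all words of length $m$ that lead to the same index and the same $m$, and that have the same counts and final state as $X^m$. It is \emph{good} if its words are balanced and $1\le\Gamma_j/|\mathcal C|\le2^{n^{0.6}}$. If it is not good, draw $V$ uniformly from $\{1,\dots,\Gamma_j\}$ and go to Step 5.

\item \emph{Tail.} Let $\hat W$ be the empirical matrix of $X^m$. Continue tossing until the new word $w$, possibly empty, first satisfies
\begin{align}\label{eq:stop}
P_{\hat W}(w)\le|\mathcal C|/\Gamma_j\qquad\text{or}\qquad\max_{s,x}|t_w(s,x)-t_w(s)\hat W(x|s)|>n^{1/3}.
\end{align}
Here $w$ is read from the final state of $\mathcal C$. Draw $V$ from the distribution $\psi(\cdot|X^m,w)$ defined below.

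\item \emph{Output.} Let $\tilde Y$ be the label of the leaf $(U,V)$ in the group $(\ell,j)$.
\end{enumerate}

For large $n$ we have $m_0+cn\le m\le Cn$, and the number of classes is at most $n^C$. All words of a class are equiprobable under every $W\in\Theta_0$. Since the entries of $\hat W$ lie in $[\beta,1-\beta]$, the tails $w$ of a good class form a complete prefix-free set with
\begin{align}\label{eq:tailsize}
|w|\le Cn^{0.6},\qquad P_{\hat W}(w)\ge\beta|\mathcal C|/\Gamma_j.
\end{align}
In particular, the scheme has depth at most $Cn$.

It remains to define $\psi$ for a good class. Let $\tilde P_z(w)$ be the Taylor polynomial of total degree $r$ of $z\mapsto P_z(w)$ at $\hat W$. Consider the conditional distributions $\psi$ that satisfy
\begin{align}\label{eq:moments}
\frac1{|\mathcal C|}\sum_{x^m\in\mathcal C}\sum_w\psi(v|x^m,w)\,\tilde P_z(w)=\frac1{\Gamma_j}\qquad\text{for all }z\text{ and all }v\in\{1,\dots,\Gamma_j\}.
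\end{align}
For each $v$, this amounts to $D=\binom{K+r}{r}$ linear equations, and $D$ is a constant. The uniform $\psi$ is a solution, because $\sum_wP_z(w)=1$ identically. We take $\psi$ to be a vertex of the polytope of solutions. The number of nonzero coordinates of a vertex is at most the number of equality constraints, which is the number of pairs $(x^m,w)$ plus $D\Gamma_j$. Therefore
\begin{align}\label{eq:sparse}
\sum_{x^m\in\mathcal C}\sum_w\big(|\operatorname{supp}\psi(\cdot|x^m,w)|-1\big)\le D\Gamma_j.
\end{align}

\subsection{Analysis of the Scheme}

We begin with three estimates.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}
\item[(i)] For $W\in\Theta_{\beta/2}$, $\xi\in[-\pi,\pi]^K$, $m\ge2k+1$ and any initial state,
$|\E_W[e^{\ii\langle\xi,\tau(X^m)\rangle}]|\le e^{-cm\|\xi\|^2}$.
\item[(ii)] For $W\in\Theta_0$, the words of length $m$ with given balanced counts, and hence a given empirical matrix $\hat W$, have total probability at most $e^{-2\beta m\|W-\hat W\|^2}$.
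\item[(iii)] Let $n$ be large, let $w$ be a tail of a good class, and let $W\in\Theta_0$ satisfy $\|W-\hat W\|\le n^{-3/8}$. Then
\[
P_W(w)\le CP_{\hat W}(w),\qquad |P_W(w)-\tilde P_W(w)|\le Cn^{-(r+1)/24}P_{\hat W}(w).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(s,x)$, $x\ne1$, be a coordinate at which $\|\xi\|$ is attained. From any state, the words $s\,x\,1^k$ and $s\,1\,1^k$ have probability at least $c$ and end in the same state. Their vectors $\tau$ differ by the unit vector in the coordinate $(s,x)$. Consider the matrix with entries
\[
\E_W\big[e^{\ii\langle\xi,\tau(X^{2k+1})\rangle}\,\mathbf 1\{S_{2k+1}=s_2\}\,\big|\,S_0=s_1\big].
\]
Its absolute row sums are at most $1-c(2-|1+e^{\ii\|\xi\|}|)\le1-c\|\xi\|^2/\pi^2$. Multiplying $\lfloor m/(2k+1)\rfloor$ such matrices gives the claim.

(ii) For such a word, $\ln(P_{\hat W}(w)/P_W(w))$ is the sum over $s$ of $t_w(s)$ times the divergence, in nats, of $\hat W(\cdot|s)$ from $W(\cdot|s)$. By Pinsker's inequality it is at least $2\beta m\|W-\hat W\|^2$. Sum over the words.

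(iii) Let $z$ be a complex matrix with unit row sums and $\|z-\hat W\|\le n^{-1/3}$. The rows of $z-\hat W$ sum to zero, so
\[
\ln\frac{P_z(w)}{P_{\hat W}(w)}=\sum_{s,x}\big(t_w(s,x)-t_w(s)\hat W(x|s)\big)\frac{z(x|s)-\hat W(x|s)}{\hat W(x|s)}+O(|w|n^{-2/3}).
\]
By \eqref{eq:stop}, each deviation of the counts is at most $n^{1/3}+1$. With \eqref{eq:tailsize}, the right side is $O(1)$. Hence the polynomial $\zeta\mapsto P_{\hat W+\zeta(W-\hat W)}(w)$ is bounded by $CP_{\hat W}(w)$ on the disc $|\zeta|\le n^{1/24}$. Both claims follow at $\zeta=1$, the second by Cauchy's estimates.
\end{proof}

We now verify the hypothesis of Lemma~\ref{lem:exact}. Note that it concerns all of $\Theta_0$, including coins for which the scheme is not efficient.

\begin{lemma}\label{lem:accuracy}
For large $n$, the scheme satisfies \eqref{eq:relative} with $\eta=n^{-4}$.
\end{lemma}
\begin{proof}
Fix $W\in\Theta_0$, and let $\alpha$ be the probability that the pilot is accepted. Exchanging $w_{\mathtt0}$ and $w_{\mathtt1}$ in a block changes neither the probability of the pilot nor its acceptance. Hence an ordinary index $(\ell,j)$ is selected with probability exactly $\alpha2^{j-\ell}$, and the leftover cell with probability exactly $\alpha\Pr(I\text{ is not ordinary})$. Fix an ordinary index, and let $E$ be the event that it is selected.

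First, we claim that, for every $u\in\mathbb Z_L^K$,
\begin{align}\label{eq:U}
\big|\Pr\nolimits_W(E,\,U=u)-\alpha2^{j-\ell}L^{-K}\big|\le n^{-A}.
\end{align}
If $W\notin\Theta_{\beta/2}$, then every accepted pilot has $\|W-\hat W_0\|\ge\beta/2$. Lemma~\ref{lem:estimates}(ii) gives $\alpha\le n^Ce^{-cm_0}$, and \eqref{eq:U} follows. If $W\in\Theta_{\beta/2}$, condition on the pilot. This fixes $m$, and $m-m_0\ge cn$ tosses remain. Every nontrivial character of $\mathbb Z_L^K$ has a frequency $\xi\in[-\pi,\pi]^K$ with $\|\xi\|\ge2\pi/L$. By Lemma~\ref{lem:estimates}(i) and Fourier inversion, the conditional probability of $U=u$ is within $e^{-cn/L^2}$ of $L^{-K}$. We choose $\kappa'$ so small that this is at most $n^{-A}$.

Second, we claim that, for every $v\in\{1,\dots,\Gamma_j\}$,
\begin{align}\label{eq:V}
\sum_{\mathcal C}P_W(\mathcal C)\,\big|\Gamma_j\Pr\nolimits_W(V=v|\mathcal C)-1\big|\le n^{-A},
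\end{align}
where the sum is over the classes of positive probability with the fixed index. Classes that are not good contribute nothing. For a good class,
\begin{align}\label{eq:Vgiven}
\Gamma_j\Pr\nolimits_W(V=v|\mathcal C)=\frac{\Gamma_j}{|\mathcal C|}\sum_{x^m\in\mathcal C}\sum_w\psi(v|x^m,w)P_W(w).
\end{align}
By \eqref{eq:moments}, the right side becomes one if $P_W$ is replaced by $\tilde P_W$, and also if it is replaced by $P_{\hat W}$. Put $\gamma=\|W-\hat W\|$.

If $\gamma\le n^{-3/8}$, Lemma~\ref{lem:estimates}(iii) shows that \eqref{eq:Vgiven} is within $Cn^{-(r+1)/24}\le n^{-A}/2$ of one. If $\gamma>n^{-3/8}$, we use instead
\[
P_W(w)\le(1+\gamma/\beta)^{|w|}P_{\hat W}(w)\le e^{Cn^{0.6}\gamma}P_{\hat W}(w),
\]
so that \eqref{eq:Vgiven} is at most $e^{Cn^{0.6}\gamma}$. By Lemma~\ref{lem:estimates}(ii), $P_W(\mathcal C)\le e^{-cn\gamma^2}$. Since $n^{0.6}\gamma\le n^{-1/40}\cdot n\gamma^2$, these classes contribute at most $n^Ce^{-cn^{1/4}}$ in total. This proves \eqref{eq:V}.

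As $U$ is a function of the class, \eqref{eq:U} and \eqref{eq:V} give
\[
\big|\Pr\nolimits_W(E,\,U=u,\,V=v)-\alpha2^{-\ell}\big|\le\frac{2n^{-A}}{\Gamma_j}=2n^{-A}L^K2^{\ell-j}\,2^{-\ell}\le n^{-4}2^{-\ell},
\]
where we used $L^K\le n^{K/2}$ and $2^{\ell-j}\le n^4$. Sum over the leaves labeled $y$ in ordinary groups, whose weights $2^{-\ell}$ add up to at most $Q(y)$. Adding the exact contributions of Steps 1 and 2 gives \eqref{eq:relative}.
\end{proof}

\begin{lemma}\label{lem:cost}
For large $n$ and every $W\in\Theta_\delta$, the scheme satisfies
\[
h(W)\E_W[\sigma]\le H(Y^n)+\frac K2\log\log n+C,\qquad H_W(\tilde Y|X^\sigma)\le C.
\]
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the event that Step 3 is executed and that
\[
\|t_{X^{m_0}}-m_0q_W\|\le n^{0.46},\qquad\|t_{X^m}-mq_W\|\le n^{0.55},\qquad P_W(\mathcal C)\ge2^{-n^{0.55}}.
\]
The first inequality implies that the pilot is balanced, since $q_W\ge2\beta$. Each pilot block equals $w_{\mathtt0}$ or $w_{\mathtt1}$ with conditional probability at least $c$. Together with \eqref{eq:azuma}, \eqref{eq:ordinary} and the bound on the number of classes, this gives $\Pr_W(\mathcal E^c)\le C/n$.

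On $\mathcal E$ we have $\|\hat W_0-W\|\le Cn^{-0.44}$, and hence $j/h(\hat W_0)=j/h(W)+O(n^{0.56})$. So $m$ takes one of two values determined by $j$ and $W$, and $c\Delta\le j-mh(W)\le C\Delta$. Moreover, on $\mathcal E$,
\[
\log|\mathcal C|=\iota_W(X^m)+\log P_W(\mathcal C)=mh(W)+O(n^{0.55}).
\]
It follows that $\mathcal E$ is contained in the event $\mathcal G$ that the class is good and $\|\hat W-W\|\le n^{-3/8}$. The event $\mathcal G$ is a union of classes, and $\Pr_W(\mathcal G^c)\le C/n$.

We next bound the entropy of the class. If Step 3 is not executed, give the class and the index a dummy value and put $m=m_0$. The counts of $X^m$ are determined by $m$, $\tau(X^m)$ and the final state. Indeed, the transitions that emit the symbol $1$ form a tree directed toward $1^k$, together with a loop at $1^k$. The counts on the tree follow successively from the balance between entries and exits at each state, and the count on the loop follows from $m$.

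The selected index has entropy at most $H(I)+1$, since it is distributed as a function of $I$ and one further bit. Given the index, $m$ has entropy at most $2+\Pr_W(\mathcal E^c)\log(Cn)\le C$. An integer variable with variance $s^2$ has entropy at most $\frac12\log(2\pi e(s^2+\frac1{12}))$ \cite{CT}. Applying this to the coordinates $t_{X^m}(s,x)-\lfloor mq_W(s,x)\rfloor$, and using \eqref{eq:var} for the stopping time $m$, we get $H_W(\tau(X^m)|m)\le\frac K2\log n+C$. Thus
\begin{align}\label{eq:classentropy}
H_W(\mathcal C)\le H(I)+\frac K2\log n+C.
\end{align}

On $\mathcal G$, the stopped word consists of $X^m$ followed by the tail $w$, and
\[
\iota_W(X^\sigma)=-\log P_W(\mathcal C)+\log|\mathcal C|+\iota_W(w).
\]
Given the class, the mean of $\iota_W(w)$ is at most that of $\iota_{\hat W}(w)$, because divergence is nonnegative. By \eqref{eq:tailsize},
\[
\log|\mathcal C|+\iota_{\hat W}(w)\le j-K\log L+C.
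\]
Off $\mathcal G$, we simply use $\iota_W(X^\sigma)\le Cn$. Each index is selected with at most its probability under $I$. Therefore, by \eqref{eq:classentropy} and \eqref{eq:KY},
\begin{align*}
\E_W[\iota_W(X^\sigma)]&\le H_W(\mathcal C)+\E[J]-K\log L+C\\
&\le H(Y^n)+\frac K2\log n-K\log L+C\\
&\le H(Y^n)+\frac K2\log\log n+C.
\end{align*}
The first claim follows from \eqref{eq:wald}.

For the second claim, condition on a class in $\mathcal G$. Along the tail, $t_w(s,x)-t_w(s)W(x|s)$ is a martingale with increments bounded by one. Replacing $W$ by $\hat W$ changes it by at most $Cn^{0.6-3/8}=o(n^{1/3})$. By Azuma's inequality, the second condition in \eqref{eq:stop} occurs with probability at most $Ce^{-cn^{1/15}}$. On this event, and off $\mathcal G$, we bound the conditional entropy of $\tilde Y$ by $n\log N$, which contributes at most $C$.

Otherwise the first condition in \eqref{eq:stop} holds. By Lemma~\ref{lem:estimates}(iii), the pair $(x^m,w)$ then has conditional probability $P_W(w)/|\mathcal C|\le C/\Gamma_j$. Given this pair, $\tilde Y$ is a function of $V$, and its entropy is at most
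\[
\log|\operatorname{supp}\psi(\cdot|x^m,w)|\le|\operatorname{supp}\psi(\cdot|x^m,w)|-1.
\]
By \eqref{eq:sparse}, these pairs contribute at most $CD$.
\end{proof}

\begin{theorem}\label{thm:achievability}
If the target satisfies \eqref{eq:tail} and $n$ is large, there is a universal algorithm $\phi_n$ such that
\[
\rho(\phi_n,W)\le\frac K2\log\log n+C\qquad\text{for every }W\in\Theta_\delta.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:exact} with $d\le Cn$ and $\eta=n^{-4}$, and use Lemmas~\ref{lem:accuracy} and~\ref{lem:cost}.
\end{proof}

\section{Asymptotic Analysis}\label{sec:asymptotic}

\subsection{General Results}

We compare the best performance at one coin with the best performance that can be guaranteed for all coins in a compact set.

\begin{definition}
For a target process $\boldsymbol Y=\{Y^n\}_{n=1}^\infty$, let
\[
\rho_n^\star(W)=\inf_\phi\rho(\phi,W),\qquad \rho_n^\star(\Theta_\delta)=\inf_\phi\sup_{W\in\Theta_\delta}\rho(\phi,W),
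\]
where $\phi$ ranges over the universal algorithms for $Y^n$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\boldsymbol Y$ satisfies \eqref{eq:tail} for all large $n$. Then, for all large $n$ and every $W\in\Theta_\delta$,
\[
\frac K2\log\log n-C\le\rho_n^\star(W)\le\rho_n^\star(\Theta_\delta)\le\frac K2\log\log n+C.
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:achievability}. The lower bound is Corollary~\ref{cor:converse}, since $\Pr(\iota(Y^n)\ge an)\ge1-b/n$.
\end{proof}

Thus one algorithm comes within a constant number of tosses of every universal algorithm, simultaneously at all coins in $\Theta_\delta$. At the cost of a larger error term, both the tail condition and the dependence on $\delta$ can be removed. Let $\underline H(\boldsymbol Y)$ denote the spectral inf-entropy, that is, the supremum of all $a$ such that $\Pr(\iota(Y^n)\le an)\to0$.

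\begin{corollary}
For every target process there are universal algorithms $\phi_n$ such that
\[
\limsup_{n\to\infty}\frac{\rho(\phi_n,W)}{\log\log n}\le\frac K2\qquad\text{for every }W\in\Theta.
\]
If $\underline H(\boldsymbol Y)>0$, then for every sequence of universal algorithms and every $W\in\Theta$, the lower limit of this ratio is at least $K/2$.
\end{corollary}
\begin{proof}
The second statement follows from Corollary~\ref{cor:converse} with $0<a<\underline H(\boldsymbol Y)$.

For the first, let $\bar\rho(H)$ be the supremum, over distributions on countable sets with entropy at most $H$, of the minimax redundancy over $\Theta_\delta$ and all initial states. Direct sampling gives $\bar\rho(H)\le C(H+2)$. Alternatively, we can generate the index $I=(\Lambda,J)$ of Section~\ref{sec:algorithm}, and then generate $J$ unbiased bits by Theorem~\ref{thm:achievability}, or by direct sampling if $J$ is small. Both $\Lambda$ and $J$ are nonnegative integers with mean at most $H+2$, so $H(I)\le2\log(e(H+3))$. By \eqref{eq:KY} and Jensen's inequality,
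\[
\bar\rho(H)\le\bar\rho\big(2\log(e(H+3))\big)+\frac K2\log\log(H+6)+C.
\]
Use this inequality three times, and then the bound from direct sampling. We obtain
\[
\bar\rho(H)\le\frac K2\log\log H+O(\log\log\log H)\qquad(H\to\infty).
\]
Take $H=Bn\ge H(Y^n)$, and let $\delta$ decrease to zero sufficiently slowly with $n$.
\end{proof}

\subsection{Unbiased Bits and Markov Targets}

Unbiased bits satisfy \eqref{eq:tail} with $a=1$. For a binary i.i.d.\ coin of unknown bias and entropy $h>0$, Theorem~\ref{thm:main} therefore shows that the least average number of tosses for $n$ unbiased bits is
\[
\frac1h\Big(n+\frac12\log\log n+O(1)\Big).
\]

Next, let the target be a Markov chain whose transition probabilities are all at most some $\theta<1$, or an arbitrary mixture of such chains. Then $Q(y)\le\theta^{n-1}$, so \eqref{eq:tail} holds. Such targets may be reducible and may have a continuous information spectrum, as in the examples of \cite{WH}. For all of them, a first-order Markov coin with unknown positive transition matrix $W$ requires
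\[
\frac1{h(W)}\Big(H(Y^n)+\frac{M(M-1)}2\log\log n+O(1)\Big)
\]
tosses on average, and this many suffice. The leading term is the one that the interval algorithm attains when $W$ is known.

\section{Connection to Fixed-Length Random Number Generation}\label{sec:connection}

In this section, the target is $n$ unbiased bits. The algorithms covered by the converse of \cite{SeWe} have the property that $\Pr_W(T\le m,\ Y^n=y)$ does not depend on $y$, for every $m$ and $W$. Each of them therefore gives, for every $m$, a fixed-length algorithm that either declares failure or has an exactly uniform output. For an i.i.d.\ coin, the monomials \eqref{eq:prob} with distinct counts of a given length are linearly independent. The property then makes the output independent of the counts at the stopping time, and their whole entropy is lost. Comparing \eqref{eq:old} with \eqref{eq:new} shows that the property is exponentially more costly than exactness itself.

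Even without this property, a logarithmic loss is unavoidable if long runs must be very rare.

\begin{proposition}\label{prop:overflow}
Let $W\in\Theta_\delta$, let $n$ be large, and let $2\le\lambda\le n^{1/(12K)}$. If a universal algorithm for $n$ unbiased bits satisfies
\[
\Pr\nolimits_W\big(T>n/h(W)+n^{0.6}\big)\le e^{-\lambda},
\]
then $\rho(\phi,W)\ge\frac K2\log\lambda-C$.
\end{proposition}
\begin{proof}
Suppose that $T\le n/h(W)+n^{0.6}$ and $\|t_{X^T}-Tq_W\|\le n^{0.6}$. Then $Z=\iota_W(X^T)-n\le Cn^{0.6}\le n^{2/3}$. By \eqref{eq:azuma},
\[
\Pr\nolimits_W(Z>n^{2/3})\le e^{-\lambda}+Ce^{-cn^{0.2}}\le e^{-(\lambda-1)}.
\]
Apply Theorem~\ref{thm:converse} with $\lambda-1$ in place of $\lambda$.
\end{proof}

In particular, if the redundancy is within a constant of the optimum, this overflow probability is at least a fixed negative power of $n$. If instead the overflow probability is at most $e^{-n^\gamma}$ for some $\gamma>0$, the redundancy is at least of order $\log n$. For a known i.i.d.\ coin there is no such conflict. The interval algorithm has bounded redundancy \cite{HH}, and the achievability bound of \cite{WH} together with \eqref{eq:azuma} bounds its overflow probability at the same threshold by $Ce^{-cn^{0.2}}$.

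\section{Discussion}\label{sec:discussion}

We have determined, up to an additive constant, the average number of tosses needed for exact random number generation from an unknown i.i.d.\ or Markov coin. Each unknown parameter costs $\frac12\log\log n$ bits. The constant term is left open, and the constants in our construction are large. We have also not treated coins with forbidden transitions, or the behavior of the redundancy as $W$ approaches the boundary of $\Theta$.

Our algorithm is given $n$ in advance, whereas the interval algorithm can emit its output symbol by symbol. It would be interesting to know whether one sequential universal algorithm can have redundancy $O(\log\log n)$ for all $n$ at once. It is also open whether the trade-off in Proposition~\ref{prop:overflow} is tight when $\lambda$ is much larger than $\ln n$.

Finally, we have counted only coin tosses. The distribution $\psi$ is defined as a vertex of a very large polytope, and we have not bounded the cost of computing it. For a known unbiased coin, small entropy loss has recently been combined with small memory in \cite{DHS}. A comparable implementation of \eqref{eq:new} would be desirable.

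\end{document}
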